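\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\e{{\mathrm{e}}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\tr{{\rm tr}}
\def\dif{{\mathord{{\rm d}}}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\bC{{\mathbf C}}
\def\sL{{\mathscr L}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\allowdisplaybreaks

\begin{document}

\title[Derivative estimates via Gaussian comparison]
{Derivative estimates for singular SDEs via Gaussian comparison}
\author{Claude}
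\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the pointwise gradient and Hessian estimates of Xia, Xie and Zhang for the semigroup of a stochastic differential equation with locally H\"older diffusion and locally $L^p$ drift, $p>d$. It\^o's formula shows that, on a small scale, the law of the solution is close to a Gaussian law in total variation. Repeating this comparison at every scale produces a Taylor expansion of the semigroup. The proof needs no parabolic regularity theory, no bounds on the transition density and no approximation of the coefficients, and it improves the dependence on the ellipticity constants. One endpoint included in the original statement, the Lipschitz bound on the Hessian, is shown to hold in dimension one and to be false in all higher dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
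A nondegenerate diffusion turns measurable functions into differentiable ones, and derivative estimates measure this smoothing. Let $W$ be a $d$-dimensional Brownian motion and let $X$ solve the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dif X_t=b(X_t)\,\dif t+\sqrt2\,\sigma(X_t)\,\dif W_t,\qquad X_0=x\in\mR^d.
\end{equation}
With $a:=\sigma\sigma^*$, its semigroup and generator are
\[
\cT_t\varphi(x):=\mE_x\varphi(X_t),\qquad \sL f:=\tr(a\nabla^2f)+b\cdot\nabla f.
\]
The problem is to bound $\nabla\cT_t\varphi(x)$ and $\nabla^2\cT_t\varphi(x)$ explicitly in terms of the coefficients near $x$. We recall three lines of work.

\smallskip\noindent
\textbf{(1) Stochastic flows and couplings.}
For differentiable coefficients one can use the derivative of the flow or the Bismut formula \cite{EL94}. This leads to local bounds \cite{TW98} and to weighted bounds \cite{DP18,SK26}. Priola and Wang \cite{PW06} reached nondifferentiable coefficients by coupling, under global assumptions.

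\smallskip\noindent
\textbf{(2) Parametrix expansions.}
Levi's method builds the transition density as a series and differentiates it \cite{Fr64}. Portenko \cite{Po90} treated $L^p$ drifts by a perturbation series. Menozzi, Pesce and Zhang \cite{MPZ21} estimated the first two derivatives of the density for uniformly elliptic H\"older diffusion and drifts of linear growth.

\smallskip\noindent
\textbf{(3) Local PDE estimates.}
Xia, Xie and Zhang \cite[Theorems 1.2 and 1.5]{XXZ26} obtained explicit bounds assuming only local regularity and local ellipticity. They first prove a priori estimates for $\p_tu=\sL u$, starting from $L^q_tL^p_x$ maximal regularity, Schauder estimates, and embedding and interpolation inequalities. They then show that $\cT_t\varphi$ is regular enough for these estimates to apply. This second stage uses Gaussian density bounds, stability of singular SDEs, and three successive approximations.

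\smallskip
In this note the estimates of \cite{XXZ26} are derived directly from It\^o's formula and the strong Markov property. The argument applies to functions that are only known to be measurable, so it yields the existence of the derivatives together with their bounds. The gradient and the Hessian are treated by the same induction.

\subsection{Main results}
All functions are Borel. For a weight $\rho\geq1$, let $\cB_\rho$ be the space of functions with $\|\varphi\|_{\cB_\rho}:=\sup|\varphi|/\rho<\infty$. For $\alpha\in(0,1]$, $[f]_{\bC^\alpha}$ is the H\"older seminorm and $\|f\|_{\bC^\alpha}:=\sup|f|+[f]_{\bC^\alpha}$. Thus $\bC^1$ means Lipschitz. We set $[f]_{\bC^0}:=\sup|f|$. The hypothesis is that of \cite{XXZ26}.

\begin{enumerate}
\item[{\bf (H)}] For some $\alpha\in(0,1]$ and $p_b\in(d,\infty]$ we have $\sigma\in\bC^\alpha_{\rm loc}(\mR^d)$ and $b\in L^{p_b}_{\rm loc}(\mR^d)$. The eigenvalues of $a(x)$ lie in an interval $[\lambda(x),\Lambda(x)]\subset(0,\infty)$. From every starting point, \eqref{sde} has a global weak solution, unique in law. For some weights $\rho_0,\rho_1\geq1$ and some increasing function $\ell_0\geq1$,
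\begin{equation}\label{mom}
\mE_x\rho_0(X_t)\leq\ell_0(t)\rho_1(x),\qquad t\geq0,\ x\in\mR^d.
\end{equation}
\end{enumerate}

Put $\theta_b:=1-d/p_b$ and
\begin{equation}\label{K}
K_t(x):=\frac1{\sqrt{\lambda(x)(t\wedge1)}}
+\sqrt{\frac{\Lambda(x)}{\lambda(x)}}\Bigg[1+\bigg(\frac{[a]_{\bC^\alpha(B_1(x))}}{\lambda(x)}\bigg)^{1/\alpha}\Bigg]
+\bigg(\frac{\|b\|_{L^{p_b}(B_1(x))}}{\lambda(x)}\bigg)^{1/\theta_b}.
\end{equation}
Define $\widetilde K_t(x)$ in the same way, with the last term replaced by $\|b\|_{\bC^\alpha(B_1(x))}/\lambda(x)$. Each estimate below includes the existence of the derivatives whenever its right-hand side is finite.

\begin{theorem}\label{main}
Assume {\bf (H)}, and let $\varphi\in\cB_{\rho_0}$, $t>0$ and $x\in\mR^d$.
\begin{enumerate}[(i)]
\item \textbf{(Gradient estimate)} With $C=C(d,p_b,\alpha)$,
\begin{equation}\label{grad}
|\nabla\cT_t\varphi(x)|\leq C\,K_t(x)\,\ell_0(t)\,\|\rho_1\|_{L^\infty(B_1(x))}\|\varphi\|_{\cB_{\rho_0}}.
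\end{equation}
\item \textbf{(Hessian estimate)} Assume also that $b\in\bC^\alpha_{\rm loc}(\mR^d)$ and that, for some $c_0\in(0,1)$,
\begin{equation}\label{comp}
c_0\lambda(x)\leq\lambda(y)\leq\Lambda(y)\leq c_0^{-1}\Lambda(x),\qquad y\in B_1(x).
\end{equation}
Let $\beta\in\{0,\alpha\}$, with $\beta<1$ if $d\geq2$. Then, with $C=C(c_0,d,\alpha)$,
\begin{equation}\label{hess}
[\nabla^2\cT_t\varphi]_{\bC^\beta(B_{1/2}(x))}\leq C\,\widetilde K_t(x)^{2+\beta}\,\ell_0(t)\,\|\rho_1\|_{L^\infty(B_1(x))}\|\varphi\|_{\cB_{\rho_0}}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
The bounds in \cite[Theorem 1.2]{XXZ26} are written in terms of $\Lambda_1:=\Lambda+1$ and
\[
\frac{\Gamma_t(x)}{\sqrt{t\wedge1}}
=\frac{\Lambda_1(x)}{\lambda(x)}\Bigg[\frac1{\sqrt{t\wedge1}}+\bigg(\frac{[a]_{\bC^\alpha(B_1(x))}}{\lambda(x)}\bigg)^{1/\alpha}\Bigg]
+\bigg(\frac{\|b\|_{L^{p_b}(B_1(x))}}{\lambda(x)}\bigg)^{1/\theta_b},
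\]
with the same change of the last term for $\widetilde\Gamma_t$. They have $\Gamma_t/\sqrt{t\wedge1}$, $\widetilde\Gamma_t/\sqrt{t\wedge1}$ and $\ell_0(2t)$ in place of $K_t$, $\widetilde K_t$ and $\ell_0(t)$. The gradient bound carries a further factor $\Lambda_1^\eps(\Lambda_1/\lambda)^{3\eps+d/p_b}\geq1$, with $\eps>0$. Both $\lambda^{-1/2}$ and $(\Lambda/\lambda)^{1/2}$ are at most $\Lambda_1/\lambda$, so
\[
K_t\leq2\Gamma_t/\sqrt{t\wedge1},\qquad \widetilde K_t\leq2\widetilde\Gamma_t/\sqrt{t\wedge1}.
\]
Hence Theorem \ref{main} contains every case of \cite[Theorem 1.2]{XXZ26} except $\alpha=\beta=1$, $d\geq2$. That case is false, by Example \ref{counter} below. (The Schauder estimate used there, \cite[Theorem 3.9]{XXZ26}, is stated only for $\alpha<1$.)
\end{remark}

Decay for large times is obtained under the ergodic hypothesis of \cite{XXZ26}.

\begin{enumerate}
\item[{\bf (H$'$)}] Hypothesis {\bf (H)} holds, and $\cT_t$ has a unique invariant probability measure $\mu$, with $\mu(\rho_0)<\infty$. For some function $\ell_1$ decreasing to $0$ and all $\varphi\in\cB_{\rho_0}$,
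\begin{equation}\label{erg}
|\cT_t\varphi(x)-\mu(\varphi)|\leq\ell_1(t)\rho_1(x)\|\varphi\|_{\cB_{\rho_0}},\qquad t>1,\ x\in\mR^d.
\end{equation}
\end{enumerate}

\begin{theorem}\label{long}
Assume {\bf (H$'$)} and let $t\geq2$. Then both parts of Theorem \ref{main} hold with $\ell_1(t-1)$ in place of $\ell_0(t)$.
\end{theorem}

By Remark \ref{compare}, this contains \cite[Theorem 1.5]{XXZ26}, with the same exception. To see that the exception is necessary, we adapt the classical logarithmic counterexample to Schauder estimates at integer exponents.

\begin{example}\label{counter}
\textbf{(Failure at the Lipschitz endpoint)}
Let $d\geq2$, $\sigma=I$, $z=(x_1,x_2)$ and
\[
w(x):=(x_1^3-3x_1x_2^2)\log|z|,
\]
extended by $0$ at $z=0$. Then $w$ is twice continuously differentiable. Its Laplacian $6(x_1^3-3x_1x_2^2)/|z|^2$ is homogeneous of degree one in $z$ and smooth for $z\neq0$, hence Lipschitz. On the $x_1$-axis, however, $\p_1^2w=6x_1\log|x_1|+5x_1$, which is not Lipschitz near $0$.

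Take $\chi\in C_c^\infty(\mR^d)$ equal to $1$ near $0$, and let $\psi:=\eps\chi w$, with $\eps>0$ so small that $|\p_1\psi|\leq1/2$. Set
\[
\varphi(x):=x_1+\psi(x),\qquad
b(x):=-x-\frac{\Delta\psi-x\cdot\nabla\psi+\psi}{1+\p_1\psi}\,e_1.
\]
Then $b(x)+x$ is Lipschitz with compact support, and $V:=1+|x|^2$ satisfies $\sL V\leq-V+C$. So {\bf (H)} and \eqref{comp} hold with $\alpha=\lambda=\Lambda=1$, $\rho_0=\rho_1=V$ and $\ell_0(t)=1+Ct$. By construction $\sL\varphi=-\varphi$, and $\nabla\varphi$ is bounded, so It\^o's formula gives $\cT_t\varphi=\e^{-t}\varphi$. Therefore
\[
[\nabla^2\cT_t\varphi]_{\bC^1(B_{1/2}(0))}=\infty\qquad\text{for every }t>0.
\]

Hypothesis {\bf (H$'$)} holds as well. The time-one chain is Feller and, by Girsanov's theorem, its transition laws are equivalent to Lebesgue measure, so compact sets are petite. By \cite[Theorem 6.1]{MT93}, this and $\sL V\leq-V+C$ imply \eqref{erg} with $\ell_1(t)=C\e^{-ct}$.
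\end{example}

\subsection{The method and its sources}
After an affine change of variables, $\sL$ is close to $\Delta$ on the unit ball. We show that the law of $X_t$ is then close to a Gaussian law in total variation. Consequently, a bounded function with the mean value property for $X$ is uniformly close to a solution of the heat equation, and so to a polynomial on a smaller cylinder. We subtract the polynomial, rescale and repeat.

The iteration is the polynomial approximation scheme of Campanato \cite{Ca66} and Caffarelli \cite{Ca89}; see Wang \cite{Wa92} for its parabolic form in the uniform norm. The comparison uses the first term of Levi's parametrix as a test function, without summing a series. This device is taken from the uniqueness proof of Bass and Perkins \cite{BP09}. Lemma \ref{occ} is an estimate of Krylov type, which is elementary here because $a$ is H\"older continuous; compare \cite{Kr21}. Small-time Gaussian approximation in total variation is studied for smoother coefficients in \cite{BPP21}, and freezing the coefficients over one short step is used to obtain densities in \cite{FP10,DF13}. The affine normalization is classical. Our contribution is to use the total variation bound as the approximation step of the iteration. It replaces the compactness argument, and with it any prior knowledge of continuity.

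\smallskip
Section \ref{sec2} collects the elementary facts that we need. Section \ref{sec3} proves the Taylor expansion for generators close to $\Delta$. Section \ref{sec4} deduces Theorems \ref{main} and \ref{long} by scaling.

\smallskip
The notation $A\lesssim B$ stands for $A\leq CB$, where $C$ depends only on the parameters allowed in the statement being proved. Balls are open, $B_r:=B_r(0)$, and matrices carry the operator norm.

\section{Preliminaries}\label{sec2}

\subsection{Gaussian kernels}
For a symmetric matrix $S$ with $|S-I|\leq1/2$, let
\[
g^S_s(z):=(4\pi s)^{-d/2}(\det S)^{-1/2}\exp\big(-\langle S^{-1}z,z\rangle/(4s)\big),
\]
so that $\p_sg_s^S=\tr(S\nabla^2g^S_s)$. Write $g_s:=g^I_s$ and $P_sf:=g_s*f$. For $\gamma\in(0,1)$,
\begin{equation}\label{gauss}
|g^S_s-g_s|\lesssim|S-I|\,g_{2s},\qquad
|\nabla g^S_s|\lesssim s^{-1/2}g_{2s},\qquad
|z|^\gamma|\nabla^2g^S_s(z)|\lesssim s^{\gamma/2-1}g_{2s}(z).
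\end{equation}
Indeed, by scaling we may take $s=1$. Every derivative of $g_1^S(z)$ in $z$ or $S$ is then bounded by a polynomial in $|z|$ times $\e^{-|z|^2/6}$, while $g_2(z)$ is a multiple of $\e^{-|z|^2/8}$. H\"older's inequality gives
\begin{equation}\label{heat}
\|\nabla^jP_sf\|_\infty\lesssim s^{-j/2}\|f\|_\infty\quad(j\leq4),\qquad
\|P_sf\|_\infty\lesssim s^{-d/(2p)}\|f\|_{L^p}.
\end{equation}

\subsection{Mean value property and affine maps}
As usual, the definition of a solution of \eqref{sde} includes $\int_0^t|b(X_s)|\dif s<\infty$ a.s. If \eqref{sde} has a weak solution from every point, unique in law, then the laws $\mP_x$ are Borel in $x$ and form a strong Markov family \cite[Theorems 21.10 and 21.11]{Ka02}. Let
\[
\tau:=\inf\{s\geq0:X_s\notin B_1\},\qquad Q_r:=[-r^2,0]\times\overline{B_r}.
\]

\begin{definition}
A bounded function $u$ on $Q_1$ is \emph{caloric for $X$} if $u(t,x)=\mE_xu(t-\zeta,X_\zeta)$ for all $(t,x)\in Q_1$ and all stopping times $\zeta\leq\tau\wedge(t+1)$. The \emph{defect} of a bounded function $v$ on $Q_1$ is
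\[
D(v):=\sup\big\{|v(t,x)-\mE_xv(t-s\wedge\tau,X_{s\wedge\tau})|:\ x\in B_1,\ -1\leq t-s<t\leq0\big\}.
\]
\end{definition}

Let $r>0$, $y\in\mR^d$, and let $A$ be a symmetric invertible matrix. The process $\widetilde X_s:=A^{-1}(X_{r^2s}-y)$ solves an equation of the form \eqref{sde} with
\begin{equation}\label{affine}
\widetilde a(z)=r^2A^{-1}a(y+Az)A^{-1},\qquad \widetilde b(z)=r^2A^{-1}b(y+Az).
\end{equation}
Suppose that $\cT_t|\varphi|$ is finite everywhere for every $t$, and let $s\geq r^2$. By the strong Markov property, the function
\begin{equation}\label{cal}
(t,z)\longmapsto\cT_{s+r^2t}\varphi(y+Az)
\end{equation}
is caloric for $\widetilde X$ as soon as it is bounded on $Q_1$.

\section{Diffusions close to Brownian motion}\label{sec3}

In this section we fix $k\in\{1,2\}$ and $\gamma\in(0,1)$, and put $p:=d/(1-\gamma)$. Constants depend only on $d$ and $\gamma$. For $\delta\in(0,1/2]$ we consider the following smallness condition.

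\begin{enumerate}
\item[{\bf (N$_\delta$)}] $a(0)=I$, $[a]_{\bC^\gamma(B_1)}\leq\delta$ and $\|b\|_{L^p(B_1)}\leq\delta$. If $k=2$, then also $\|b\|_{\bC^\gamma(B_1)}\leq\delta$.
\end{enumerate}

For a polynomial $\pi$ on $\mR^d$ of degree at most $k$, let $\|\pi\|$ be the sum of the absolute values of its coefficients, and set
\[
\widehat\pi(t,x):=\pi(x)\quad\text{if }k=1,\qquad
\widehat\pi(t,x):=\pi(x)+t\,\sL\pi(0)\quad\text{if }k=2.
\]

\begin{theorem}[Taylor expansion]\label{taylor}
There are $\delta,C>0$ with the following property. If {\bf (N$_\delta$)} holds and $u$ is caloric for $X$ with $|u|\leq1$, then some polynomial $\pi$ of degree at most $k$ satisfies
\[
\|\pi\|\leq C,\qquad \sup_{Q_r}|u-\widehat\pi|\leq Cr^{k+\gamma}\quad\text{for all }r\in(0,1].
\]
\end{theorem}

\subsection{Gaussian comparison in total variation}
A single one-sided inequality will control both the drift and the law of $X_t$.

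\begin{lemma}\label{ito}
Assume {\bf (N$_\delta$)}. Let $x\in B_1$ and $t\in(0,1]$, let $\zeta\leq\tau$ be a stopping time, and let $f\geq0$ be bounded and continuous on $\mR^d$. Then
\begin{equation}\label{key}
\begin{split}
\mE_x[f(X_t);t<\zeta]&\leq P_tf(x)+C\delta P_{2t}f(x)\\
&\quad+C\,\mE_x\int_0^{t\wedge\zeta}\bigg[\frac{\delta}{(t-s)^{1-\gamma/2}}+\frac{|b(X_s)|}{(t-s)^{1/2}}\bigg]P_{2(t-s)}f(X_s)\,\dif s.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
F(s,z):=\int_{B_1}g_s^{a(y)}(z-y)f(y)\,\dif y\geq0.
\]
This function is smooth for $s>0$, and $F(s,\cdot)\leq P_sf+C\delta P_{2s}f$ by \eqref{gauss}. The substitution $y=z+\sqrt s\,\xi$ and dominated convergence show that $F(s,z)\to f(z_0)$ as $(s,z)\to(0,z_0)$, for every $z_0\in B_1$. For $z\in B_1$, again by \eqref{gauss},
\begin{align*}
(\sL-\p_s)F(s,z)&=\int_{B_1}\Big[\tr\big((a(z)-a(y))\nabla^2g_s^{a(y)}(z-y)\big)+b(z)\cdot\nabla g_s^{a(y)}(z-y)\Big]f(y)\,\dif y\\
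&\leq C\big[\delta s^{\gamma/2-1}+s^{-1/2}|b(z)|\big]P_{2s}f(z).
\end{align*}
Apply It\^o's formula to $F(t-s,X_s)$ up to time $t'\wedge\zeta$, where $t'<t$. The stochastic integral has a bounded integrand, so its mean is zero. Since $F\geq0$, it follows that $\mE_x[F(t-t',X_{t'});t<\zeta]$ is at most the right-hand side of \eqref{key}. Let $t'\uparrow t$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{occ}
There is $\delta_0\in(0,1/2]$ such that, if {\bf (N$_\delta$)} holds with $\delta\leq\delta_0$, then
\[
\mE_x\int_0^{T\wedge\tau}\frac{|b(X_t)|}{(T-t)^{1/2}}\,\dif t\lesssim\delta,\qquad x\in B_1,\ T\in(0,1].
\]
In particular, $\mE_x\int_0^{1\wedge\tau}|b(X_t)|\,\dif t\lesssim\delta$.
\end{lemma}

\begin{proof}
For $n>1/T$, let
\[
\zeta:=\tau\wedge(T-\tfrac1n)\wedge\inf\Big\{t:\int_0^t|b(X_s)|\,\dif s\geq n\Big\}.
\]
Let $\cC_N$ be the set of continuous $f:\mR^d\to[0,N]$ with $\|f\|_{L^p}\leq1$, and put
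\[
m_N(t):=\sup_{f\in\cC_N}\mE_x[f(X_t);t<\zeta],\qquad
w(t):=\mE_x[|b(X_t)|;t<\zeta].
\]
The function $m_N$ is lower semicontinuous by Fatou's lemma, hence Borel. Write $J(h):=\int_0^T(T-t)^{-1/2}h(t)\,\dif t$. The truncations ensure that $J(m_N)\leq2N$ and $J(w)\leq n^{3/2}$ are finite.

If $f\in\cC_N$, then $P_sf\in\cC_N$, and $P_sf\lesssim s^{(\gamma-1)/2}$ by \eqref{heat}. So \eqref{key} gives
\[
m_N(t)\lesssim t^{(\gamma-1)/2}+\int_0^t(t-s)^{\gamma/2-1}\big(\delta m_N(s)+w(s)\big)\,\dif s.
\]
Since $\int_s^T(T-t)^{-1/2}(t-s)^{\gamma/2-1}\dif t=C(T-s)^{(\gamma-1)/2}\leq C(T-s)^{-1/2}$, Fubini's theorem yields
\begin{equation}\label{absorb}
J(m_N)\leq C_*\big(1+\delta J(m_N)+J(w)\big),\qquad C_*=C_*(d,\gamma)\geq1.
\end{equation}

By the Vitali--Carath\'eodory theorem, $|b|\mathbf 1_{B_1}$ has a lower semicontinuous majorant of $L^p$ norm at most $2\delta$. This majorant is an increasing limit of nonnegative bounded continuous functions. Hence $w\leq2\delta\sup_Nm_N$. Let $\delta\leq\delta_0:=1/(8C_*)$. Then \eqref{absorb} gives $J(m_N)\leq2C_*(1+J(w))$, and by monotone convergence
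\[
J(w)\leq4C_*\delta\,(1+J(w)).
\]
Thus $J(w)\leq8C_*\delta$. Finally let $n\to\infty$, so that $\zeta\uparrow T\wedge\tau$.
\end{proof}

\begin{lemma}[Gaussian comparison]\label{tv}
Assume {\bf (N$_\delta$)} with $\delta\leq\delta_0$. There is $c=c(d)>0$ such that, for $|x|\leq1/2$, $t\in(0,1]$ and every Borel function $f$ with $|f|\leq1$,
\[
\mP_x(\tau\leq t)+\big|\mE_x[f(X_t);t<\tau]-P_tf(x)\big|\lesssim\delta+\e^{-c/t}.
\]
\end{lemma}

\begin{proof}
If $\tau\leq t$, then either the drift part or the martingale part of $X_{s\wedge\tau}-x$ reaches size $1/4$ by time $t$. The first event has probability $\lesssim\delta$ by Lemma \ref{occ}. Each coordinate of the martingale part has quadratic variation at most $3t$ at time $t$. So the second event has probability $\lesssim\e^{-c/t}$ by the exponential martingale inequality.

For the other term we may assume $0\leq f\leq1$. If $f$ is continuous, Lemmas \ref{ito} and \ref{occ} give
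\[
\mE_x[f(X_t);t<\tau]\leq P_tf(x)+C\delta.
\]
This extends to Borel $f$, since continuous functions are dense in $L^1$ of any finite Borel measure. Applying it to $1-f$ gives $\mE_x[f(X_t);t<\tau]\geq P_tf(x)-C\delta-\mP_x(\tau\leq t)$.
\end{proof}

\subsection{Proof of Theorem \ref{taylor}}
We begin with a single step of the iteration.

\begin{lemma}\label{step}
There is $C_0>0$ such that the following holds. Assume {\bf (N$_\delta$)} with $\delta\leq\delta_0$, let $|v|\leq1$ on $Q_1$, and let $\vartheta\in(0,1/2]$. Then some polynomial $q$ of degree at most $k$ satisfies
\[
\|q\|\leq C_0/\vartheta,\qquad
\sup_{Q_\vartheta}|v-\widehat q\,|\leq D(v)+C_0\big(\delta+\vartheta^{k+(1+\gamma)/2}\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\vartheta^{(1-\gamma)/3}\in[\vartheta,1]$, and let
\[
f:=v(-\kappa,\cdot)\mathbf 1_{B_1},\qquad h(t,x):=P_{t+\kappa}f(x).
\]
For $(t,x)\in Q_\vartheta$ we have $s:=t+\kappa\in[\kappa/2,\kappa]$. The definition of $D(v)$ with this $s$, together with Lemma \ref{tv}, gives
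\[
|v-h|\leq D(v)+C(\delta+\e^{-c/\kappa})\leq D(v)+C(\delta+\vartheta^3)\quad\text{on }Q_\vartheta.
\]
On $Q_\vartheta$ we have $\p_th=\Delta h$ and $|\nabla^jh|\lesssim\kappa^{-j/2}$, by \eqref{heat}. Let $q$ be the Taylor polynomial of degree $k$ of $h(0,\cdot)$ at $0$, so that $\|q\|\lesssim1/\kappa\leq1/\vartheta$. By Taylor's formula, $h$ differs on $Q_\vartheta$ from $q$ (if $k=1$), or from $q+t\Delta q$ (if $k=2$), by at most
\[
C(\vartheta/\sqrt\kappa)^{k+1}\leq C\vartheta^{k+1}\kappa^{-3/2}=C\vartheta^{k+(1+\gamma)/2}.
\]
If $k=2$, the remaining term of $\widehat q$ is $t\,b(0)\cdot\nabla q(0)$, which has size at most $C\vartheta^2\delta\kappa^{-1/2}\leq C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taylor}]
\textbf{Step 1. The defect of a polynomial.}
Assume {\bf (N$_\delta$)} with $\delta\leq\delta_0$. For $r\in(0,1]$, let $X^r_s:=r^{-1}X_{r^2s}$, with generator $\sL_r$ and defect $D_r$. Its coefficients $a(rx)$ and $b_r(x):=rb(rx)$ satisfy {\bf (N$_{\delta r^\gamma}$)}, because $1-d/p=\gamma$. Let $\pi$ have degree at most $k$, and put $\pi^r(t,x):=\widehat\pi(r^2t,rx)$. Then
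\[
(\sL_r-\p_t)\pi^r(t,x)=
\begin{cases}
r\,b_r(x)\cdot\nabla\pi,&k=1,\\
r^2\big(\sL\pi(rx)-\sL\pi(0)\big),&k=2.
\end{cases}
\]
Apply It\^o's formula. Use Lemma \ref{occ} for $X^r$ if $k=1$, and the bound $[\sL\pi]_{\bC^\gamma(B_1)}\lesssim\delta\|\pi\|$ if $k=2$. In both cases we obtain, with $C_1=C_1(d,\gamma)$,
\begin{equation}\label{defect}
D_r(\pi^r)\leq C_1\delta\,r^{k+\gamma}\|\pi\|.
\end{equation}

\textbf{Step 2. Induction.}
Choose $\vartheta\in(0,1/2]$, then $C_2$, then $\delta\in(0,\delta_0]$, so that
\[
C_0\vartheta^{(1-\gamma)/2}\leq\tfrac12,\qquad
C_2=\frac{C_0}{\vartheta(1-\vartheta^\gamma)},\qquad
(C_0+C_1C_2)\,\delta\leq\tfrac12\vartheta^{k+\gamma}.
\]
We construct polynomials $q_0,q_1,\dots$ of degree at most $k$, with $\|q_j\|\leq C_0/\vartheta$, such that
\begin{equation}\label{ind}
\sup_{Q_{\vartheta^n}}|u-\widehat\pi_n|\leq\vartheta^{n(k+\gamma)},\qquad\text{where }\ 
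\pi_n(x):=\sum_{j<n}\vartheta^{j(k+\gamma)}q_j(\vartheta^{-j}x).
\end{equation}
For $n=0$ this is the assumption $|u|\leq1$. Suppose that it holds for $n$, and put $r:=\vartheta^n$ and
\[
v(t,x):=r^{-k-\gamma}(u-\widehat\pi_n)(r^2t,rx).
\]
Then $|v|\leq1$ on $Q_1$, and $\|\pi_n\|\leq\sum_{j<n}\vartheta^{j\gamma}\|q_j\|\leq C_2$. The function $u(r^2t,rx)$ is caloric for $X^r$, so \eqref{defect} gives $D_r(v)\leq C_1C_2\delta$. Lemma \ref{step}, applied to $X^r$, provides $q_n$ with $\|q_n\|\leq C_0/\vartheta$ and
\[
\sup_{Q_\vartheta}|v-\widehat q_n|\leq(C_0+C_1C_2)\,\delta+C_0\vartheta^{k+(1+\gamma)/2}\leq\vartheta^{k+\gamma}.
\]
Here $\widehat q_n$ is formed with $\sL_r$, so that $(\widehat\pi_{n+1}-\widehat\pi_n)(r^2t,rx)=r^{k+\gamma}\widehat q_n(t,x)$. This proves \eqref{ind} for $n+1$.

\textbf{Step 3. The limit.}
The polynomials $\pi_n$ converge to a polynomial $\pi$ with $\|\pi\|\leq C_2$. Give $t$ degree two. Then the coefficients of degree $i\leq k$ in $\widehat\pi_{j+1}-\widehat\pi_j$ have size $\lesssim\vartheta^{j(k+\gamma-i)}$. For $j\geq n$ it follows that $|\widehat\pi_{j+1}-\widehat\pi_j|\lesssim\vartheta^{j\gamma+nk}$ on $Q_{\vartheta^n}$. Summing over $j\geq n$ and using \eqref{ind}, we get $|u-\widehat\pi|\lesssim\vartheta^{n(k+\gamma)}$ on $Q_{\vartheta^n}$. For general $r$, choose $n$ with $\vartheta^{n+1}<r\leq\vartheta^n$.
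\end{proof}

\section{Gradient and Hessian estimates for the semigroup}\label{sec4}

\subsection{Estimates in terms of a local bound}
Both main theorems are special cases of the next statement.

\begin{theorem}[Local derivative estimates]\label{local}
Assume {\bf (H)}, and let $\varphi\in\cB_{\rho_0}$ and $u(s,y):=\cT_s\varphi(y)$. Fix $t>0$ and $x\in\mR^d$, and suppose that
\[
|u|\leq M\quad\text{on }\ [t-\tfrac12(t\wedge1),t]\times B_1(x).
\]
\begin{enumerate}[(i)]
\item The function $u(t,\cdot)$ is differentiable at $x$, and $|\nabla u(t,x)|\leq C(d,p_b,\alpha)K_t(x)M$.
\item Under the assumptions of Theorem \ref{main}(ii), $u(t,\cdot)$ is twice differentiable on $B_{1/2}(x)$, and $[\nabla^2u(t,\cdot)]_{\bC^\beta(B_{1/2}(x))}\leq C(c_0,d,\alpha)\widetilde K_t(x)^{2+\beta}M$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. Normalization and the gradient.}
For (i), take $k=1$, $K=K_t(x)$, $\gamma=\frac12(\alpha\wedge\theta_b)$, $c_0=1$ and $y=x$. For (ii), take $k=2$, $K=\widetilde K_t(x)$ and any $y\in B_{3/4}(x)$, with $\gamma=\alpha$ if $\alpha<1$ and $\gamma=1/2$ if $\alpha=1$. For $\eps\in(0,c_0/8]$ put
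\[
\lambda_*:=c_0\lambda(x),\qquad R:=\eps/K,\qquad r:=R/\sqrt{\lambda_*},\qquad A:=r\,a(y)^{1/2}.
\]
The eigenvalues of $A$ lie between $R$ and $c_0^{-1}R\sqrt{\Lambda(x)/\lambda(x)}$. By \eqref{K}, therefore, $R\leq|A|\leq1/8$ and $r^2\leq(t\wedge1)/64$. Since $|A^{-1}|\leq1/R$ and $\det A\geq R^d$, the coefficients \eqref{affine} satisfy $\widetilde a(0)=I$ and
\begin{alignat*}{2}
[\widetilde a]_{\bC^\alpha(B_1)}&\leq\lambda_*^{-1}|A|^\alpha[a]_{\bC^\alpha(B_1(x))}\lesssim\eps^\alpha,\\
\|\widetilde b\|_{L^{p_b}(B_1)}&\leq\lambda_*^{-1}R^{\theta_b}\|b\|_{L^{p_b}(B_1(x))}\leq\eps^{\theta_b}&\qquad&\text{if }k=1,\\
\|\widetilde b\|_{\bC^\alpha(B_1)}&\leq\lambda_*^{-1}R\,\|b\|_{\bC^\alpha(B_1(x))}\lesssim\eps&&\text{if }k=2.
\end{alignat*}
We have $\gamma\leq\alpha$, and $d/(1-\gamma)\leq p_b$ if $k=1$. So we can fix $\eps$, depending only on the allowed parameters, such that $\widetilde X$ satisfies {\bf (N$_\delta$)} with the $\delta$ of Theorem \ref{taylor}.

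For $s\in[t-r^2,t]$, the function \eqref{cal} is bounded by $M$ on $Q_1$, hence caloric for $\widetilde X$. Apply Theorem \ref{taylor} and return to the original variables. We obtain a polynomial $\pi_{s,y}$ of degree at most $k$ with
\begin{equation}\label{space}
|\nabla^j\pi_{s,y}(y)|\lesssim\frac M{R^j}\quad(j\leq k),\qquad
|u(s,z)-\pi_{s,y}(z)|\lesssim M\Big(\frac{|z-y|}R\Big)^{k+\gamma}\quad(|z-y|\leq R).
\end{equation}
In particular, $\nabla u(t,y)$ exists and equals $\nabla\pi_{t,y}(y)$. As $1/R=K/\eps$, this proves (i).

\textbf{Step 2. The Hessian.}
Let $k=2$ and write $\pi_y:=\pi_{t,y}$. Let $y,y'\in B_{3/4}(x)$ with $0<h:=|y-y'|\leq R/2$. By \eqref{space}, $|\pi_y-\pi_{y'}|\lesssim M(h/R)^{2+\gamma}$ on $B_h(y')$. All norms on quadratic polynomials are equivalent, so rescaling this ball gives
\[
|\nabla^j(\pi_y-\pi_{y'})(y')|\lesssim MR^{-2-\gamma}h^{2+\gamma-j},\qquad j=1,2.
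\]
For $j=1$ this says that $\nabla u(t,y')=\nabla\pi_y(y')+O(h^{1+\gamma})$. Hence $\nabla^2u(t,y)$ exists and equals $\nabla^2\pi_y$. Now \eqref{space} and the case $j=2$ give
\begin{equation}\label{second}
|\nabla^2u(t,y)|\lesssim MR^{-2},\qquad
|\nabla^2u(t,y)-\nabla^2u(t,y')|\lesssim MR^{-2-\gamma}|y-y'|^\gamma.
\end{equation}
When $|y-y'|>R/2$, the second bound follows from the first. This proves (ii) for $\beta<1$.

\textbf{Step 3. The case $d=1$, $\alpha=\beta=1$.}
Here we also use the time variable in Theorem \ref{taylor}. For $s\in[t-r^2,t]$, $y\in B_{3/4}(x)$ and $0<h\leq r^2$, it gives $|\sL\pi_{s,y}(y)|\lesssim Mr^{-2}$ and
\[
|u(s-h,y)-u(s,y)+h\,\sL\pi_{s,y}(y)|\lesssim M(h/r^2)^{1+\gamma/2}.
\]
So $u_h(s,y):=h^{-1}(u(s,y)-u(s-h,y))$ is bounded by $CMr^{-2}$ on $[t-r^2,t]\times B_{3/4}(x)$, and $u_h(t,y)\to\sL\pi_y(y)=\sL u(t,y)$ as $h\to0$.

For $y\in B_{1/2}(x)$, the function $u_h(t+r^2\cdot,y+A\,\cdot)$ is a linear combination of two functions of the form \eqref{cal}, so it is caloric for $\widetilde X$. Theorem \ref{taylor} then gives $|\p_yu_h(t,y)|\lesssim Mr^{-2}R^{-1}=\lambda_*MR^{-3}$. Letting $h\to0$, we find that $\sL u=au''+bu'$ has Lipschitz constant $\lesssim\lambda_*MR^{-3}$ on $B_{1/2}(x)$ at time $t$. On this ball $a\geq\lambda_*$, so
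\[
\lambda_*[u'']_{\bC^1}\leq[\sL u]_{\bC^1}+[a]_{\bC^1}\sup|u''|+[bu']_{\bC^1}
\lesssim\lambda_*MR^{-3}+\big([a]_{\bC^1}+\|b\|_{\bC^1}\big)MR^{-2},
\]
by \eqref{space}, \eqref{second} and $R\leq1$. Finally $[a]_{\bC^1}+\|b\|_{\bC^1}\leq\lambda(x)K\lesssim\lambda_*/R$, and so $[u'']_{\bC^1}\lesssim MR^{-3}$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{long}}
Put $m:=\|\rho_1\|_{L^\infty(B_1(x))}\|\varphi\|_{\cB_{\rho_0}}$, which we may assume finite, and let $s\in[t-\frac12(t\wedge1),t]$. By \eqref{mom},
\begin{equation}\label{M0}
|\cT_s\varphi|\leq\ell_0(t)\,m\quad\text{a.e.\ on }B_1(x).
\end{equation}
If {\bf (H$'$)} holds and $t\geq2$, then $s>t-1\geq1$, and by \eqref{erg},
\begin{equation}\label{M1}
|\cT_s(\varphi-\mu(\varphi))|\leq\ell_1(t-1)\,m\quad\text{a.e.\ on }B_1(x).
\end{equation}
Both bounds in fact hold at every point of $B_1(x)$. For bounded $\varphi$ this is because $\cT_s\varphi$ is continuous, by Theorem \ref{local}(i). For general $\varphi$, apply this to $(-n)\vee\varphi\wedge n$ and use dominated convergence.

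Theorem \ref{main} now follows from \eqref{M0} and Theorem \ref{local}. Theorem \ref{long} follows from \eqref{M1} and Theorem \ref{local} applied to $\varphi-\mu(\varphi)$, since subtracting a constant does not change the derivatives. \qed

\end{document}
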